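# Moderate Deviations in Channel Coding at Zero Dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract**

The moderate deviation principle for discrete memoryless channels assumes that the dispersion is positive. When it is zero, Altuğ and Wagner conjectured that the logarithm of the best error probability at rate $\mathrm C-\epsilon_n$, divided by $n\epsilon_n$, has a finite limit. We prove that the limit exists and equals $-1$ whenever $\epsilon_n\to0$ and $n\epsilon_n\to\infty$, provided that the channel satisfies a single-letter linear condition. This completes the moderate deviations analysis of all channels with a unique capacity-achieving input distribution. For an arbitrary channel of zero dispersion, the ratio is bounded for all such sequences if and only if the zero-error capacity is less than $\mathrm C$.

## I. INTRODUCTION

Consider block codes of length $n$ for a discrete memoryless channel, with a rate that falls short of the capacity $\mathrm C$ by $\epsilon_n\to0$. How small can their error probability be? Altuğ and Wagner [1] and Polyanskiy and Verdú [2] answered this question for channels whose dispersion $\sigma^2(W)$ is positive. If $\epsilon_n\sqrt n\to\infty$, the best error probability is

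$$\exp\left\{-(1+o(1))\frac{n\epsilon_n^2}{2\sigma^2(W)}\right\}.\tag{1}$$

Yavas, Kostina and Effros [3] later refined (1) with bounds on the next term. Extensions to classical-quantum channels appear in [4], [5].

At zero dispersion, $n\epsilon_n^2$ is the wrong speed [2]. Altuğ and Wagner conjectured that normalizing by $n\epsilon_n$ gives a finite limit [1, Remark 2.1]. Random coding achieves an error probability of order $e^{-n\epsilon_n}$, so the difficulty lies in the converse. For these channels the sphere-packing exponent is infinite at every rate below capacity, and the meta-converse of [6] does not even exclude zero error.

Some converse results are available. At a fixed error probability below $1/2$, the logarithm of the largest code size is $n\mathrm C+O(1)$ [7]. The straight-line bound of Shannon, Gallager and Berlekamp [9] shows that the reliability function is at most a constant multiple of $\mathrm C-R$ near capacity, provided that the zero-error capacity $\mathrm C_0$ is less than $\mathrm C$. The work closest to ours is that of Dalai and Polyanskiy [10]. They combine Lovász's method [11] with linear programming bounds to bound the reliability of typewriter channels, which have zero dispersion at crossover probability $1/2$. To our knowledge, these results do not identify the constant in the conjecture.

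We show that the constant is $-1$, so that random coding is optimal on this scale, under a condition that can be checked from the transition matrix. Some condition is needed, since a noiseless channel has zero dispersion and makes no errors. When the capacity-achieving input is unique, our condition excludes only the case in which the channel is noiseless on the letters used. We also determine, with no condition, when $n\epsilon_n$ is the correct speed. There remain channels for which we cannot evaluate the limit, and Remark 2.3 describes them.

The proof uses Lovász's idea [11] of attaching orthogonal vectors to words that cannot be confused. As in the Hamming bound, we gain a binomial factor by modifying a word on small sets of coordinates. Each resulting orthogonality relation involves so few coordinates that its failure can be charged to the error probability.

Section II contains the definitions and the statements, and Section III the main proofs. Supporting results are proved in the appendices.

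**Notation:** Vectors are written in boldface, and $\mathbf x_I$ is the restriction of $\mathbf x$ to the coordinates in $I$. The support of a distribution $P$ is $\mathcal S(P)$. We write $W_x:=W(\cdot|x)$, $PW:=\sum_xP(x)W_x$ and $u^+:=\max\{u,0\}$. Logarithms are natural, with $\log0=-\infty$.

## II. DEFINITIONS, STATEMENT OF THE MAIN RESULTS AND AUXILIARY RESULTS

### A. Definitions

Let $W$ be a channel with finite alphabets $\mathcal X$ and $\mathcal Y$, no all-zero column, and capacity $\mathrm C>0$. The capacity-achieving output distribution $q$ is unique and positive. It satisfies $\mathrm D(W_x\|q)\le\mathrm C$ for all $x$, with equality on the support of any capacity-achieving input [8, Sec. 4.5]. Put

$$q_{\min}:=\min_yq(y),\qquad \imath(x,y):=\log\frac{W(y|x)}{q(y)},\qquad \sigma^2(W):=\min_{P:\,\mathrm I(P;W)=\mathrm C}\mathrm{Var}_{P\times W}[\imath(X,Y)],$$

and extend $\imath$ additively to vectors.

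A code has message set $\mathcal M$, codewords $\mathbf x(m)$, conditional error probabilities $\mathsf e_m$ and average error probability $\bar{\mathsf e}$. Among codes of length $n$ with $|\mathcal M|\ge e^{nR}$, the least maximal and average error probabilities are $\mathsf e^*(n,R)$ and $\bar{\mathsf e}^*(n,R)$. If $M_0(n)$ is the largest size of a zero-error code of length $n$, then [12]

$$\mathrm C_0:=\lim_{n\to\infty}\frac1n\log M_0(n)=\sup_n\frac1n\log M_0(n).\tag{2}$$

Let $B_x:=\mathcal S(W_x)$. Two letters are *separated*, written $x\perp x'$, if $B_x\cap B_{x'}=\emptyset$. A letter $x$ is *flat* if $W(y|x)=e^{\mathrm C}q(y)$ for all $y\in B_x$, in which case $q(B_x)=e^{-\mathrm C}$. The capacity-achieving inputs with zero variance form the set

$$\mathcal P_0:=\{P:\ PW=q\text{ and every letter of }\mathcal S(P)\text{ is flat}\}.$$

Thus $\sigma^2(W)=0$ if and only if $\mathcal P_0\ne\emptyset$.

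*Definition 2.1:* Let $\mathcal U\subset\mathcal X$. A letter $a\in\mathcal U$ is *completable in* $\mathcal U$ if

$$q\in\operatorname{span}_{\mathbb R}\{W_x:\ x\in\mathcal U,\ \ x=a\text{ or }x\perp a\}.$$

A channel with $\sigma^2(W)=0$ is *obstructed* if, for every $P\in\mathcal P_0$, some letter of $\mathcal S(P)$ is not completable in $\mathcal S(P)$.

For flat letters, completability says that the complement of $B_a$ can be tiled by sets $B_x$ disjoint from $B_a$, with arbitrary real multiplicities. It is a signed analogue of the weak tiling of Lev and Matolcsi [13]. Only finitely many supports need to be examined.

### B. Statement of the Main Results

We consider sequences satisfying

$$\epsilon_n\to0,\qquad n\epsilon_n\to\infty.\tag{3}$$

These include all sequences in the range treated in [1], namely

$$\epsilon_n\to0,\qquad \epsilon_n\sqrt n\to\infty.\tag{4}$$

*Theorem 2.1:* Let $W$ be an obstructed channel of zero dispersion. For any sequence satisfying (3),

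$$\lim_{n\to\infty}\frac{\log\bar{\mathsf e}^*(n,\mathrm C-\epsilon_n)}{n\epsilon_n}=\lim_{n\to\infty}\frac{\log\mathsf e^*(n,\mathrm C-\epsilon_n)}{n\epsilon_n}=-1.$$

For the second theorem, let

$$d:=\max\left\{-\log\left(e^{\mathrm C}q(B_x\cap B_{x'})\right):\ x,x'\text{ flat and not separated}\right\}.$$

This is the largest finite Bhattacharyya distance between flat letters.

*Theorem 2.2:* Let $W$ be any channel of zero dispersion.

(a) If $\mathrm C_0<\mathrm C$, then for any sequence satisfying (3),

$$-\frac{d}{\mathrm C-\mathrm C_0}\le\liminf_{n\to\infty}\frac{\log\bar{\mathsf e}^*(n,\mathrm C-\epsilon_n)}{n\epsilon_n}\le\limsup_{n\to\infty}\frac{\log\mathsf e^*(n,\mathrm C-\epsilon_n)}{n\epsilon_n}\le-1.$$

(b) If $\mathrm C_0=\mathrm C$, then there is a sequence satisfying (4) for which $\mathsf e^*(n,\mathrm C-\epsilon_n)=0$ for all $n$.

The converse in Theorem 2.1 is our main contribution. Theorem 2.2(a) adapts the straight-line argument of [9] to the range (3). The next result identifies several classes to which Theorem 2.1 applies.

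*Proposition 2.1:* A channel of zero dispersion is obstructed in each of the following cases.

1) $\mathcal P_0$ consists of a single distribution, whose support contains two distinct letters that are not separated.
2) $\mathrm C_0=0$.
3) $\mathcal X=\mathcal Y=\mathbb Z_\ell$ and $Y=X+Z$, where $Z$ is uniform on $\{0,\dots,w-1\}$, $w<\ell$, and $w$ does not divide $\ell$.

*Proof:* See Appendix A. ∎

If $w$ divides $\ell$ in item 3), the multiples of $w$ form a zero-error code of rate $\mathrm C$. The problem is therefore settled for all such typewriter channels. It is also settled for all channels with a unique optimal input.

*Corollary 2.1:* Suppose that $W$ has a unique capacity-achieving input $P$, and let (4) hold. If the letters of $\mathcal S(P)$ are pairwise separated, then $\mathsf e^*(n,R)=0$ for all $R\le\mathrm C$. Otherwise, under either error criterion, the logarithm of the best error probability at rate $\mathrm C-\epsilon_n$ equals

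$$\begin{cases}-\dfrac{n\epsilon_n^2}{2\sigma^2(W)}\,(1+o(1)),&\text{if }\sigma^2(W)>0,\\[3mm] -n\epsilon_n\left(1+O\left(\dfrac1{\log(1/\epsilon_n)}\right)\right),&\text{if }\sigma^2(W)=0.\end{cases}$$

*Remark 2.1:* Let $\mathrm E(R):=\limsup_n-\frac1n\log\bar{\mathsf e}^*(n,R)$ be the reliability function. For an obstructed channel,

$$\lim_{R\uparrow\mathrm C}\frac{\mathrm E(R)}{\mathrm C-R}=1.$$

Indeed, random coding gives $\mathrm E(R)\ge\mathrm C-R$. If the ratio exceeded $1+\delta$ along rates $R_j\uparrow\mathrm C$, we could choose increasing block lengths $n_j$ with $n_j(\mathrm C-R_j)\to\infty$ that violate Theorem 2.1. $\diamond$

*Remark 2.2:* To see why the meta-converse does not help, take $P\in\mathcal P_0$. Then $P\{x:y\in B_x\}=e^{-\mathrm C}$ for every $y$. The event $\{W^n(\mathbf Y|\mathbf X)>0\}$ has probability one under $P^n\times W^n$. It has probability $e^{-n\mathrm C}$ under $P^n\times Q$, for every distribution $Q$ on $\mathcal Y^n$. The meta-converse is thus consistent with zero error at rate $\mathrm C$. $\diamond$

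*Remark 2.3:* If $W$ is not obstructed and $\mathrm C_0<\mathrm C$, we obtain the speed $n\epsilon_n$ but do not prove that the limit exists. It can also be hard to decide which part of Theorem 2.2 applies. For example, let the inputs be the two-element subsets of a five-element set, and let the output be a random element of the input. Then $\mathrm C=\log(5/2)$, and every letter is completable in $\mathcal X$ because $1=\mathbb 1_{B_a}+\frac12\sum_{x\perp a}\mathbb 1_{B_x}$. By Theorem 2.2(b), the conjecture for this channel would imply that the complement of the Petersen graph has Shannon capacity less than $5/2$. We know of no proof of that inequality; see [14] for bounds on this family of graphs. $\diamond$

### C. Auxiliary Results

*Lemma 2.1:* There is a constant $b=b(W)>0$ such that, for every length $r$ and every $\mathbf x\in\mathcal X^r$,

$$W^r\{\imath(\mathbf x,\mathbf Y)\le r\mathrm C+b\mid\mathbf x\}\ge1/4.$$

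*Lemma 2.2:* Fix a distribution $P$. For each $n$, let $\mathcal M'$ index words of length $n$ whose types are within $\ell_1$-distance $\beta_n\to0$ of $P$. Let $s=s_n\to\infty$ with $s=o(n)$. For all large $n$ there are a set $I$ of $s$ coordinates and a subset $\mathcal M''\subset\mathcal M'$ such that:

1) $|\mathcal M''|\ge\frac12e^{-4\beta_ns}|\mathcal M'|$.
2) For $m\in\mathcal M''$, the word $\mathbf x_I(m)$ uses only letters of $\mathcal S(P)$, and uses each letter $x$ at least $P(x)s/2$ times.

Both lemmas are proved in Appendix B.

## III. PROOF OF THE RESULTS

Throughout this section $t:=n\epsilon_n$, so that $t\to\infty$ and $t=o(n)$.

### A. Proof of Theorem 2.1

The direct part is classical. Gallager's bound [8, Corollary 2, p. 140], with $\rho=1$, states that for every input distribution $P$,

$$\mathsf e^*(n,R)\le4e^{nR}\left[\sum_y\Big(\sum_xP(x)\sqrt{W(y|x)}\Big)^2\right]^n.$$

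For $P\in\mathcal P_0$ the inner sum equals $e^{-\mathrm C/2}\sqrt{q(y)}$. Hence every channel of zero dispersion satisfies

$$\bar{\mathsf e}^*(n,\mathrm C-\epsilon_n)\le\mathsf e^*(n,\mathrm C-\epsilon_n)\le4e^{-t}.\tag{5}$$

The converse rests on three lemmas. The first extracts a large subcode consisting almost entirely of flat letters. The second reduces the error probability to the overlap of product sets on a short window of coordinates. The third bounds that overlap from below.

*Lemma 3.1 (Limiting Type):* Let $\eta>0$. Suppose that for infinitely many $n$ there is a code with $|\mathcal M|\ge e^{n\mathrm C-t}$ and $\bar{\mathsf e}\le e^{-2\eta t}$. Then, along a subsequence, there are subsets $\mathcal M'\subset\mathcal M$ with $|\mathcal M'|\ge e^{-o(t)}|\mathcal M|$ whose codeword types converge uniformly to some $P\in\mathcal P_0$.

*Proof:* See Appendix C. ∎

A *list* $\mathcal L$ of length $s$ is a finite family of words, each consisting of $s$ flat letters. Repetitions are allowed. The *box* of a word $\mathbf x$ is $B(\mathbf x):=\prod_iB_{x_i}$, which has $q^s$-measure $e^{-s\mathrm C}$. Let $N(\mathbf y)$ count the members of $\mathcal L$ whose boxes contain $\mathbf y$. With $\mathbf Y\sim q^s$, define the *density* and the *overlap* of $\mathcal L$ by

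$$\mu(\mathcal L):=\mathrm E[N(\mathbf Y)]=|\mathcal L|e^{-s\mathrm C},\qquad\Delta(\mathcal L):=\mathrm E[(N(\mathbf Y)-1)^+].$$

The union of the boxes has measure $\mu-\Delta$.

*Lemma 3.2 (Shortening):* Consider a code of length $n$ with $|\mathcal M|\ge e^{n\mathrm C-t}$. Let $I$ be a set of $s$ coordinates. Let $\mathcal M''$ be a set of at least $\theta|\mathcal M|$ messages, $\theta>0$, whose codewords use only flat letters on $I$. Put

$$\mu_0:=\theta e^{-t-b}/8.\tag{6}$$

Suppose that, for some $\gamma>0$, every sublist $\mathcal L$ of $(\mathbf x_I(m))_{m\in\mathcal M''}$ satisfies

$$\Delta(\mathcal L)\ge\gamma\,(\mu(\mathcal L)-\mu_0).\tag{7}$$

Then $\bar{\mathsf e}\ge\gamma\theta/8$.

*Proof:* As in [9], we split the output into two parts, $\mathbf u=\mathbf y_I$ and $\mathbf z=\mathbf y_{I^c}$. Let

$$\lambda_m(\mathbf z):=\frac{W^{n-s}(\mathbf z|\mathbf x_{I^c}(m))}{q^{n-s}(\mathbf z)}.$$

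For $m\in\mathcal M''$, flatness gives

$$W^n(\mathbf y|\mathbf x(m))=e^{s\mathrm C}q^n(\mathbf y)\,\lambda_m(\mathbf z)\,\mathbb 1\{\mathbf u\in B(\mathbf x_I(m))\}.$$

Let $\mathcal L_{\mathbf z,\tau}$ be the sublist indexed by those $m\in\mathcal M''$ with $\lambda_m(\mathbf z)>\tau$. Each output is decoded to at most one message, and nonnegative numbers $c_m$ satisfy

$$\sum_mc_m-\max_mc_m=\int_0^\infty\big(|\{m:c_m>\tau\}|-1\big)^+d\tau.$$

Therefore, with $\mathbf Z\sim q^{n-s}$,

$$|\mathcal M|\,\bar{\mathsf e}\ge\sum_{\mathbf y}\Big[\sum_{m\in\mathcal M''}W^n(\mathbf y|\mathbf x(m))-\max_{m\in\mathcal M''}W^n(\mathbf y|\mathbf x(m))\Big]=e^{s\mathrm C}\,\mathrm E\int_0^\infty\Delta(\mathcal L_{\mathbf Z,\tau})\,d\tau.$$

Restrict the integral to $\tau\le\tau_0:=e^{(n-s)\mathrm C+b}$ and apply (7). This yields

$$|\mathcal M|\,\bar{\mathsf e}\ge\gamma\Big[\sum_{m\in\mathcal M''}\mathrm E\min\{\lambda_m(\mathbf Z),\tau_0\}-e^{s\mathrm C}\mu_0\tau_0\Big].$$

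By Lemma 2.1, each expectation is at least $\mathrm E[\lambda_m\mathbb 1\{\lambda_m\le\tau_0\}]\ge1/4$. By (6), the subtracted term is $\theta e^{n\mathrm C-t}/8\le\theta|\mathcal M|/8$. The bracket is thus at least $\theta|\mathcal M|/8$. ∎

*Lemma 3.3 (Overlap):* Let $\mathcal U$ be a set of flat letters, let $a\in\mathcal U$ be not completable in $\mathcal U$, and let $0<\pi\le1/2$. There is a constant $A\ge1$, depending only on $W,\mathcal U,a$ and $\pi$, with the following property. For all integers $1\le k\le\pi s$, every list in $\mathcal U^s$ whose words each contain $a$ at least $2\pi s$ times satisfies

$$(\mu-\Delta)^2\le A^k\left[\binom sk^{-1}+\Delta\right].\tag{8}$$

*Proof:* Since $a$ is not completable, some linear functional equals one at $q$ and vanishes on the span in Definition 2.1. By flatness, this is a function $h:\mathcal Y\to\mathbb R$ such that $\sum_yq(y)h(y)=1$ and

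$$g(x):=\sum_{y\in B_x}q(y)h(y)=0\quad\text{for all }x\in\mathcal U\text{ with }x=a\text{ or }x\perp a.\tag{9}$$

Let $H:=\max_y|h(y)|\ge1$.

For a set $S$ of $k$ coordinates, let $\mathcal L_S$ consist of the members of the list that equal $a$ throughout $S$. Define

$$G_S(\mathbf y):=\mathbb 1\{\text{some }\mathbf x\in\mathcal L_S\text{ has }y_i\in B_{x_i}\text{ for all }i\notin S\},\qquad V_S(\mathbf y):=G_S(\mathbf y)\prod_{i\in S}h(y_i).$$

Let $V$ be the average of $V_S$ over all $\binom sk$ sets $S$. We compare the first two moments of $V$ under $q^s$.

*First moment.* The function $G_S$ does not depend on $\mathbf y_S$, so $\mathrm E[V_S]=\mathrm E[G_S]$. Suppose that $\mathbf y$ lies in the box of a member $\mathbf x$. Then $G_S(\mathbf y)=1$ whenever $\mathbf x\in\mathcal L_S$. This holds for at least a fraction $((2\pi s-k)/s)^k\ge\pi^k$ of the sets $S$. Hence

$$\mathrm E[V]\ge\pi^k(\mu-\Delta).\tag{10}$$

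*Second moment.* Fix $S\ne S'$, put $T:=S\cup S'$, and condition on $\mathbf Y_{T^c}=\mathbf z$. Call a member $\mathbf x$ *alive* if $z_i\in B_{x_i}$ for all $i\notin T$. There are two cases.

Suppose first that $N(\mathbf y)\le1$ for every $\mathbf y$ extending $\mathbf z$. Then any two alive members are separated at some coordinate of $T$. If both belong to $\mathcal L_S$, that coordinate lies in $T\setminus S$. Thus, for $\mathbf y$ extending $\mathbf z$,

$$G_S(\mathbf y)=\sum_{\mathbf x\in\mathcal L_S\text{ alive}}\ \prod_{i\in T\setminus S}\mathbb 1\{y_i\in B_{x_i}\},$$

and likewise for $S'$. It follows that

$$\mathrm E[V_SV_{S'}\mid\mathbf z]=\Big(\sum_yq(y)h(y)^2\Big)^{|S\cap S'|}\sum_{\substack{\mathbf x\in\mathcal L_S,\ \mathbf x'\in\mathcal L_{S'}\\ \text{both alive}}}\ \prod_{i\in S\setminus S'}g(x_i')\prod_{i\in S'\setminus S}g(x_i).$$

Every term of this sum vanishes.

- If $\mathbf x$ and $\mathbf x'$ are the same member, any $i$ in the nonempty set $S\setminus S'$ contributes the factor $g(a)=0$.
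- Otherwise $x_i\perp x_i'$ for some $i\in T$. This $i$ is not in $S\cap S'$, where both letters equal $a$. If $i\in S\setminus S'$, then $x_i=a$, so $x_i'\perp a$ and $g(x_i')=0$ by (9). The case $i\in S'\setminus S$ is symmetric.

Suppose instead that $N(\mathbf y)\ge2$ for some $\mathbf y$ extending $\mathbf z$. Since $|T|\le2k$, we have $\mathrm E[(N-1)^+\mid\mathbf z]\ge q_{\min}^{2k}$, while $|V_SV_{S'}|\le H^{2k}$.

In both cases,

$$\mathrm E[V_SV_{S'}\mid\mathbf z]\le(H/q_{\min})^{2k}\,\mathrm E[(N-1)^+\mid\mathbf z].$$

Average over $\mathbf z$, and use $V_S^2\le H^{2k}$ for the terms with $S=S'$. We obtain

$$\mathrm E[V^2]\le H^{2k}\binom sk^{-1}+(H/q_{\min})^{2k}\Delta.\tag{11}$$

Since $(\mathrm E[V])^2\le\mathrm E[V^2]$, (10) and (11) give (8) with $A:=(H/(\pi q_{\min}))^2$. ∎

We next put (8) in the form (7). Suppose that $0<\mu_0\le1$ and

$$\binom sk\ge\frac{8A^k}{\mu_0^2}.\tag{12}$$

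Then the lists in Lemma 3.3 satisfy (7) with $\gamma:=\mu_0/(8A^k)$. This is immediate if $\mu\le\mu_0$ or $\Delta\ge\mu/2$. In the remaining case, (8) gives $\mu^2/4\le\mu^2/8+A^k\Delta$, so that $\Delta\ge\mu^2/(8A^k)\ge\gamma\mu$.

Consequently, if the words $\mathbf x_I(m)$ in Lemma 3.2 satisfy the hypotheses of Lemma 3.3, and (12) holds, then

$$\bar{\mathsf e}\ge\frac{\theta^2}{512\,A^k}\,e^{-t-b}.\tag{13}$$

To finish, suppose that for some $\delta>0$ and infinitely many $n$ there is a code with $|\mathcal M|\ge e^{n\mathrm C-t}$ and $\bar{\mathsf e}\le e^{-(1+\delta)t}$. Take $P$ and $\mathcal M'$ from Lemma 3.1. As $W$ is obstructed, some letter $a$ is not completable in $\mathcal U:=\mathcal S(P)$. Let $\pi:=P(a)/4$, and let $A$ be the constant of Lemma 3.3.

Choose $\alpha>0$ with $\alpha\log A<\delta$, and then an integer $r\ge\max\{1/\pi,\ Ae^{3/\alpha}\}$. Set

$$k:=\lceil\alpha t\rceil,\qquad s:=rk.$$

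Then $k\le\pi s$ and $s=O(t)$. Lemma 2.2 supplies $I$ and $\mathcal M''$ with $\theta:=|\mathcal M''|/|\mathcal M|=e^{-o(t)}$, and the words $\mathbf x_I(m)$, $m\in\mathcal M''$, satisfy the hypotheses of Lemma 3.3. Moreover,

$$\binom sk\ge r^k\ge A^ke^{3t},\qquad\mu_0=e^{-t-o(t)},$$

so (12) holds for all large $n$ in the subsequence. Now (13) gives

$$\bar{\mathsf e}\ge\exp\{-t(1+\alpha\log A+o(1))\},$$

which contradicts $\bar{\mathsf e}\le e^{-(1+\delta)t}$. Together with (5), this proves the theorem. ∎

### B. Proof of Theorem 2.2

(a) The upper bound is (5). For the lower bound, order the members of an arbitrary list of length $s$ as $\mathbf x^{(1)},\mathbf x^{(2)},\dots$. Then

$$\Delta=\sum_jq^s\Big(B(\mathbf x^{(j)})\cap\bigcup_{i<j}B(\mathbf x^{(i)})\Big).$$

The members whose terms vanish form a zero-error code. By (2), there are at most $e^{s\mathrm C_0}$ of them. Every other term is at least $e^{-s(\mathrm C+d)}$, by the definition of $d$. Hence

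$$\Delta\ge e^{-sd}\left(\mu-e^{-s(\mathrm C-\mathrm C_0)}\right).\tag{14}$$

Suppose that for some $\kappa>d/(\mathrm C-\mathrm C_0)$ and infinitely many $n$ there is a code with $|\mathcal M|\ge e^{n\mathrm C-t}$ and $\bar{\mathsf e}\le e^{-\kappa t}$. Choose $r>1/(\mathrm C-\mathrm C_0)$ with $rd<\kappa$, and set $s:=\lceil rt\rceil$.

Lemmas 3.1 and 2.2 give $I$ and $\mathcal M''$ as in Lemma 3.2, with $\theta=e^{-o(t)}$. For large $n$ we have $e^{-s(\mathrm C-\mathrm C_0)}\le\mu_0$, so (14) implies (7) with $\gamma=e^{-sd}$. Lemma 3.2 then gives $\bar{\mathsf e}\ge e^{-rdt-o(t)}$, a contradiction.

(b) Take $\epsilon_n:=\max\{\mathrm C-\frac1n\log M_0(n),\ n^{-1/4}\}$. This sequence satisfies (4) by (2), and a largest zero-error code has rate at least $\mathrm C-\epsilon_n$. ∎

### C. Proof of Corollary 2.1

If the letters of $\mathcal S(P)$ are pairwise separated, then $\mathcal S(P)^n$ is a zero-error code of rate $\log|\mathcal S(P)|\ge\mathrm I(P;W)=\mathrm C$. The case $\sigma^2(W)>0$ is (1), i.e., [1, Theorems 2.1 and 2.2]. In the remaining case $W$ is obstructed by Proposition 2.1, and it suffices to make the converse quantitative.

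By (5), an optimal code has $\mathsf e_m\le8e^{-t}$ for at least half of its messages. Among these, let $\mathcal M'$ be those with the most frequent type $P_n$. Then $|\mathcal M'|\ge|\mathcal M|/(2(n+1)^{|\mathcal X|})$. Since $t/\sqrt n\to\infty$, Fano's inequality gives $\mathrm C-\mathrm I(P_n;W)=O(\epsilon_n)$. Also,

$$\mathrm C-\mathrm I(P_n;W)=\sum_xP_n(x)\big[\mathrm C-\mathrm D(W_x\|q)\big]+\mathrm D(P_nW\|q).$$

By Pinsker's inequality, $P_n$ therefore violates the linear system

$$P'\ge0,\qquad P'W=q,\qquad P'(x)=0\text{ whenever }\mathrm D(W_x\|q)<\mathrm C$$

by $O(\sqrt{\epsilon_n})$. The only solution of this system is $P$. Hoffman's bound [15] states that the distance to the solution set of a fixed feasible linear system is at most a constant times the largest violation. Thus $\|P_n-P\|_1=O(\sqrt{\epsilon_n})$.

Choose $a,\pi$ and $A$ as in Section III-A, and set

$$r:=\lceil\epsilon_n^{-1/4}\rceil,\qquad k:=\left\lceil\frac{24t}{\log(1/\epsilon_n)}\right\rceil,\qquad s:=rk.$$

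Then $s=o(n)$, $k=o(t)$ and $\log n=o(k)$. Lemma 2.2 gives

$$\log(1/\theta)=O(s\sqrt{\epsilon_n}+\log n)=O(k).$$

For large $n$ we have $k\le\pi s$ and $(r/A)^k\ge\epsilon_n^{-k/8}\ge e^{3t}$, so (12) holds. Now (13) gives $\log\bar{\mathsf e}\ge-t-O(k)$. Combined with (5), this is the claim. ∎

## APPENDIX A
### PROOF OF PROPOSITION 2.1

1) Let $\mathcal P_0=\{P\}$. The rows $W_x$, $x\in\mathcal S(P)$, are linearly independent. Indeed, a relation $\sum_xc_xW_x=0$ among them has $\sum_xc_x=0$, so $P+\zeta c\in\mathcal P_0$ for small $\zeta$, which forces $c=0$. Hence $q=\sum_xP(x)W_x$ is the only expansion of $q$ in these rows. Let $a\ne x$ be letters of $\mathcal S(P)$ that are not separated. The expansion uses $W_x$, so $a$ is not completable in $\mathcal S(P)$.

2) If $\mathrm C_0=0$, no two letters are separated. A completable flat letter $a$ would then satisfy $W_a=q$. This gives $e^{-\mathrm C}=q(B_a)=1$, contrary to $\mathrm C>0$.

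3) Here $q$ is uniform and every letter is flat. By symmetry, it is enough to show that $0$ is not completable in $\mathbb Z_\ell$. If it were, there would be a function $c:\mathbb Z_\ell\to\mathbb R$ with

$$c(1)=\dots=c(w-1)=0,\qquad\sum_{j=0}^{w-1}c(y-j)=1\quad\text{for all }y.$$

Subtracting the equations for $y$ and $y-1$ gives $c(y)=c(y-w)$. So $c$ has period $\gcd(w,\ell)\le w-1$. It vanishes on a full period and hence everywhere, a contradiction. ∎

## APPENDIX B
### PROOFS OF LEMMAS 2.1 AND 2.2

*Proof of Lemma 2.1:* Let $L:=2\max\{|\imath(x,y)|:W(y|x)>0\}$. The mean of $\imath(\mathbf x,\mathbf Y)$ is at most $r\mathrm C$. Its centered version $Z$ is a sum of independent terms bounded in absolute value by $L$. Let $v^2$ be the variance of $Z$.

The Berry–Esseen theorem for independent summands, which holds with constant one [16], bounds $|\Pr\{Z\le0\}-1/2|$ by the sum of the third absolute moments divided by $v^3$. This is at most $L/v$. So if $v\ge4L$, then $\Pr\{Z\le0\}\ge1/4$. If $v<4L$, Chebyshev's inequality gives $\Pr\{Z>8L\}\le1/4$. Take $b:=8L$. ∎

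*Proof of Lemma 2.2:* Fix a word, and draw the $s$ coordinates of $I$ uniformly without replacement. At most $\beta_nn$ positions carry letters outside $\mathcal S(P)$. For large $n$, each draw hits such a position with conditional probability at most $\beta_nn/(n-s)\le2\beta_n\le1/2$. So $I$ avoids all of them with probability at least $(1-2\beta_n)^s\ge e^{-4\beta_ns}$.

Given this event, the number of occurrences of $x\in\mathcal S(P)$ on $I$ is hypergeometric, with mean $(P(x)+o(1))s$ and variance at most $s/4$. By Chebyshev's inequality, all these counts are at least $P(x)s/2$ with conditional probability $1-o(1)$, uniformly over the words. Averaging over $\mathcal M'$ yields a set $I$ with the stated properties. ∎

## APPENDIX C
### PROOF OF LEMMA 3.1

At least half of the messages satisfy $\mathsf e_m\le2e^{-2\eta t}$. Classify them by the vector $(\lfloor tP_m(x)\rfloor)_{x\in\mathcal X}$, where $P_m$ is the type of $\mathbf x(m)$, and let $\mathcal M'$ be the largest class. Then

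$$|\mathcal M'|\ge\frac{|\mathcal M|}{2(t+1)^{|\mathcal X|}}\ge e^{n\mathrm C-t-o(t)}.\tag{15}$$

Types within $\mathcal M'$ differ by at most $1/t$ in each entry. By compactness, they converge uniformly to some $P$ along a subsequence.

Let $\bar P_n$ be the average of these types. Fano's inequality and the concavity of mutual information give

$$(1-2e^{-2\eta t})\log|\mathcal M'|\le n\,\mathrm I(\bar P_n;W)+\log2.$$

By (15), $P$ achieves capacity. It remains to show that every letter of $\mathcal S(P)$ is flat.

Suppose that $x\in\mathcal S(P)$ is not flat. Under $W_x$, the variable $\imath(x,Y)$ then has mean $\mathrm C$ and positive variance. Since $1/e<1/2$, the central limit theorem provides a fixed integer $J$ such that

$$\Pr\Big\{\sum_{j=1}^J\imath(x,Y_j)\le J\mathrm C-1-\frac2\eta\Big\}\ge\frac1e,\tag{16}$$

where the $Y_j$ are independent with distribution $W_x$.

Let $K:=\lceil\eta t\rceil=o(n)$. For large $n$, each codeword indexed by $\mathcal M'$ contains $K$ disjoint groups of $J$ occurrences of $x$. Apply (16) to each group and Lemma 2.1 to the remaining coordinates. By independence,

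$$W^n\{\imath(\mathbf x(m),\mathbf Y)\le n\mathrm C-K-2t+b\mid\mathbf x(m)\}\ge e^{-K}/4.$$

For large $n$ we also have $\mathsf e_m\le e^{-K}/8$. The part of this event that lies in the decoding region $D_m$ therefore has conditional probability at least $e^{-K}/8$. Changing measure to $q^n$ gives

$$q^n(D_m)\ge\tfrac18e^{-n\mathrm C+2t-b}\qquad\text{for all }m\in\mathcal M'.$$

The decoding regions are disjoint, so $|\mathcal M'|\le8e^{n\mathrm C-2t+b}$. This contradicts (15). Hence $P\in\mathcal P_0$. ∎
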